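# A polynomial induced Menger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of maximum degree Δ has either k pairwise anticomplete A–B paths or an A–B separator of size at most Δ^{12+o(1)}·k. The best previous bound was 2^{O(Δ²)}·k. For graphs with no subdivision of K_r we obtain r^{48+o(1)}·k in place of 2^{O(r⁸)}·k. The main new tool is a rerouting lemma proved by necklace splitting.

## 1. Introduction

Graphs are finite and simple. Let A, B ⊆ V(G). An *A–B path* or *walk* starts in A and ends in B, and may be a single vertex. Two paths are *anticomplete* if they are disjoint and no edge joins them.

Let κ(G) be the maximum number of disjoint A–B paths. By Menger's theorem, this is the minimum size of an A–B separator. Let ι(G) be the maximum number of pairwise anticomplete A–B paths. In an induced subgraph G′ we use the terminal sets A ∩ V(G′) and B ∩ V(G′), so ι(G′) ≤ ι(G).

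Let f(Δ) be the least number such that κ(G) ≤ f(Δ)ι(G) for all graphs of maximum degree at most Δ and all A, B.

**Previous results.** Gartland, Korhonen and Lokshtanov [8] proved that there are either k pairwise anticomplete A–B paths or a separator of size at most (Δ+1)^{Δ²+1}k. They asked how far this can be improved. Independently, Hendrey, Norin, Steiner and Turcotte [11] obtained the bound 2^{χ′ₛ(G)}k, where χ′ₛ(G) = O(Δ²) is the strong chromatic index. Thus

$$\Delta+1\le f(\Delta)\le 2^{O(\Delta^2)},$$

where the lower bound comes from a clique with A = B = V(G). Both papers also treat graphs with no subdivision of K_r, for which the proof in [11] gives the factor 2^{O(r⁸)}.

For k = 2, a bound polynomial in Δ follows from the coarse Menger theorem for two paths [1, 9]. More recent Menger-type theorems, such as [5, 12], assume an excluded minor or induced minor. To my knowledge, no subexponential bound on f(Δ) was known.

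**New results.** We make both bounds polynomial, while keeping them linear in k and independent of |V(G)|.

**Theorem 1.** For every ε > 0 there is C_ε such that f(Δ) ≤ C_ε Δ^{12+ε} for all Δ ≥ 1. That is, for every k ≥ 1, a graph of maximum degree at most Δ has either k pairwise anticomplete A–B paths or an A–B separator of size at most C_ε Δ^{12+ε}(k−1).

**Theorem 2.** For every ε > 0 there is C′_ε such that κ(G) ≤ C′_ε r^{48+ε} ι(G) whenever G contains no subdivision of K_r.

We do not decide whether f(Δ) = O(Δ), a possibility raised in [8]. Unlike the proof in [8], ours does not give a polynomial-time algorithm.

**Outline.** As in [8, 14], we pass to induced subgraphs of smaller degree by rerouting paths through common neighbours, which we call *hubs*. The earlier proofs contract stars or edges. They pay at least a constant factor in each of about Δ² rounds.

Section 3 shows that disjoint stars of any size can be thinned at the same rate as the family of paths, while only a bounded number of paths are rerouted through each hub. Section 4 extends this to overlapping stars. We then reduce the degeneracy to Δ^{o(1)} at a cost of Δ^{4+o(1)} (Section 5), and the maximum degree to Δ^{o(1)} at a further cost of Δ^{8+o(1)} (Section 6).

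## 2. Tools

We write ‖·‖ for the Euclidean norm of a vector and the operator norm of a matrix. Besides the finiteness of f, the proof of Theorem 1 uses the following results.

**Hobby–Rice theorem [13].** For any t integrable real functions g₁, …, g_t on an interval, there is a step function χ with values ±1 and at most t sign changes such that ∫χg_i = 0 for all i.

**Marcus–Spielman–Srivastava theorem [15].** Let ξ₁, …, ξ_n be independent, finitely supported random vectors. Suppose that Σ_i 𝔼ξ_iξ_iᵀ ⪯ s²I and that 𝔼‖ξ_i‖² ≤ t² for all i, where s, t > 0. Then, with positive probability, the matrix with rows ξ_i has norm at most s + t.

Theorem 1.4 of [15] is the case Σ_i 𝔼ξ_iξ_iᵀ = I. The form above follows by adding short deterministic vectors and rescaling.

**Lovász Local Lemma [3].** Let each of finitely many events E_i be mutually independent of all the other events with indices outside a set Γ(i). If there are x_i ∈ [0,1) with Pr(E_i) ≤ x_i ∏_{j∈Γ(i)}(1−x_j) for all i, then with positive probability no E_i occurs.

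We also use a consequence of the Cauchy–Schwarz inequality. If every row of a matrix Φ has at most b nonzero entries and every column has squared norm at most L, then

$$\|\Phi\|^2\le bL. \tag{1}$$

## 3. Rerouting by necklace splitting

Consider n disjoint directed paths, each with at least one arc. Call them *strings*, and call their internal vertices *beads*. The beads are partitioned into *classes*. Each bead has a weight in [0,a], where a > 0, and w(S) denotes the total weight of a set S.

Let F be a set of arcs.

- A bead is *inside* F if both its arcs lie in F, and *split* if exactly one does.
- F is *balanced* if, in each class, as many beads have their in-arc in F as have their out-arc in F.
- val(F) is the number of strings whose first arc lies in F.

Suppose F is balanced. In each class, pair the split beads whose in-arc is in F with the split beads whose out-arc is in F. Now follow the arcs of F, going straight through inside beads and *jumping* from a split bead to its partner. Every arc of F has a unique successor unless it is the last arc of a string, and a unique predecessor unless it is the first. So F decomposes into val(F) *open trails*, each running from a first arc to a last arc, and some *closed trails*.

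**Lemma 3.** For every integer r ≥ 0 there is a balanced set F with val(F) ≤ 2^{−r}n such that, in each class S, at most 2r beads are split and the inside beads have total weight at least 2^{−r}w(S) − 4a.

*Proof.* We first prove a halving statement.

(∗) *There is a balanced F with val(F) ≤ n/2 such that each class S has at most two split beads and inside weight at least w(S)/2 − 2a.*

Ignore empty classes. There are finitely many sets F, and the conclusion is a closed condition on the weights. We may therefore perturb the weights so that Σ_{i∈S} ±w_i ≠ 0 for every class S and every choice of signs.

Number the beads 1, …, N, string by string and in order along each string. Associate bead i with the open interval I_i = (i−1, i). For each class S define

$$g_S(x)=\sum_{i\in S}w_i\mathbf 1_{I_i}(x),\qquad \tilde g_S(x)=\sum_{i\in S}\left(x-i+\tfrac12\right)\mathbf 1_{I_i}(x).$$

Suppose there are m classes. The Hobby–Rice theorem gives χ: [0,N] → {±1} that has at most 2m sign changes and is orthogonal to all these functions.

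The integral of χ(x)(x−i+½) over I_i is zero if χ is constant on I_i. It is positive if χ has exactly one sign change in I_i and this is from − to +. It is negative if the only change is from + to −.

If the intervals of a class S contained no sign change, then ∫χg_S ≠ 0. If they contained exactly one, then ∫χg̃_S ≠ 0. So every class contains at least two sign changes. Since there are at most 2m in total, every class contains exactly two, and none occurs at an integer. (Alishahi and Meunier [2] use a similar counting idea, with one cut per colour.)

Give the in-arc of bead i the sign of χ near i−1, and its out-arc the sign of χ near i. This is consistent along each string. Strings without beads receive arbitrary signs.

If the two sign changes of a class lie in one interval, then no bead of that class has arcs of different signs. If they lie in different intervals, then they have opposite directions, because ∫χg̃_S = 0. Hence the positive arcs and the negative arcs both form balanced sets, with at most two split beads per class.

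In a class S, let w₊ and w₋ be the total weights of the beads on which χ is constantly + and constantly −, respectively. The other beads have total weight w₀ ≤ 2a. From ∫χg_S = 0 we get |w₊ − w₋| ≤ w₀, so both w₊ and w₋ are at least w(S)/2 − 2a. Taking the sign with at most n/2 first arcs proves (∗).

We now prove the lemma by induction on r. For r = 0 take all arcs. Suppose F works for r. Regard each open trail of F as a new string. Its beads are the inside beads on the trail, and its arcs are the maximal runs of old arcs linked by jumps. Classes and weights are inherited. Apply (∗) to these val(F) strings. Let F′ consist of the old arcs in the selected runs, together with all arcs of the closed trails of F.

Two arcs linked by a jump of F are either both in F′ or both outside it. So F′ is balanced and has at most 2r + 2 split beads per class. Also val(F′) ≤ val(F)/2. Inside beads on closed trails remain inside, so the inside weight of a class S is at least

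$$\tfrac12\left(2^{-r}w(S)-4a\right)-2a=2^{-r-1}w(S)-4a. \qquad ∎$$

For a family of walks, we count the visits to a vertex with multiplicity, over all walks in the family.

**Lemma 4 (rerouting).** Let 𝒲 be a family of n A–B walks in G. Let S_j (j ∈ J) be disjoint vertex sets whose vertices are each visited exactly once and have weights in [0,a]. For each j, let h(j) ∉ ⋃_i S_i be a vertex adjacent to all of S_j. Let r ≥ 1 be an integer and put ρ = 1 − 2^{−r}. Then there is a family of at least ρn A–B walks such that:

1. each vertex v is visited at most r|h⁻¹(v)| more times than it is by 𝒲;
2. for each j, the visited vertices of S_j have total weight at most ρw(S_j) + 4a.

*Proof.* Turn each walk into a string that has two artificial ends and whose beads are the vertices of the walk in ⋃S_j. The arcs represent the subwalks into which the beads cut the walk. The first and last subwalks may be trivial. The classes are the sets S_j.

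Take F from Lemma 3. Its complement is balanced, has the same split beads, and has value at least ρn. Each open trail of the complement gives an A–B walk: concatenate its subwalks, and realise a jump from u to u′ in S_j by the path u h(j) u′.

Each arc is used at most once, each bead is visited at most once, and each class has at most r jumps. This gives the first assertion. Beads inside F are not visited, which gives the second. ∎

## 4. Overlapping stars

We encode a system of stars by a matrix with one row for each leaf and one column for each star.

**Proposition 5.** For every γ > 2 there are δ, C > 0 with the following property. Let G be a graph, let U ⊆ V(G), and let m, L ≥ 1. Let J be a finite set, and let h: J → V(G)∖U take each value at most m times. Let Φ be a nonnegative U × J matrix such that:

- Φ_{uj} > 0 only if u is adjacent to h(j);
- every row sum is at most δ;
- ‖Φ‖² ≤ L.

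Then G has an induced subgraph G′ with

$$\kappa(G')\ge \frac{\kappa(G)}{CmL^\gamma}$$

such that the rows of Φ indexed by U ∩ V(G′) form a matrix of norm at most 1.

*Proof.* Fix β with 2 < β < γ. As ρ ↑ 1 we have ln((1+√ρ)/2) ∼ ¼ ln ρ. So we can fix r such that ρ = 1 − 2^{−r} satisfies ((1+√ρ)/2)^{2β} < ρ. Then fix η ∈ (0,½) so small that

$$\theta:=(1+2\eta)\frac{1+\sqrt\rho}{2}+\eta\quad\text{satisfies}\quad\theta^{2\beta}\le\rho .$$

In particular θ < 1. Put δ = η².

Start with κ(G) disjoint A–B paths. We modify this family in rounds, always visiting each vertex of U at most once. Let Ψ be the matrix of nonzero rows of Φ indexed by currently visited vertices, and put σ = ‖Ψ‖. If σ ≤ 1, stop. Otherwise perform the following round.

*Choosing one hub for each row.* Apply the Perron–Frobenius theorem to each irreducible block of the symmetric nonnegative matrix ΨᵀΨ. This gives a strictly positive vector g with ΨᵀΨg ≤ σ²g entrywise. For each row u, define a probability distribution on J by

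$$\pi_{uj}=(1-\eta)\frac{\Psi_{uj}g_j}{(\Psi g)_u}+\eta\frac{\Psi_{uj}}{\sum_i\Psi_{ui}}.$$

Independently for each u, choose j with probability π_{uj} and set y_u = (Ψ_{uj}/π_{uj})e_j, where e_j is the standard basis vector. Then 𝔼y_u is the row ψ_u of Ψ. The second term of π_{uj} gives

$$\|y_u\|\le\delta/\eta=\eta,\qquad \mathbb E\|y_u\|^2\le\eta\sum_j\Psi_{uj}\le\eta^3 .$$

The matrix Σ_u 𝔼y_uy_uᵀ is diagonal. By the first term of π_{uj}, its j-th diagonal entry is

$$\sum_{u:\Psi_{uj}>0}\frac{\Psi_{uj}^2}{\pi_{uj}}\le\frac{(\Psi^{\mathsf T}\Psi g)_j}{(1-\eta)g_j}\le\frac{\sigma^2}{1-\eta}\le(1+\eta)^2\sigma^2 .$$

Let z_u = 2ψ_u − y_u. Since 𝔼y_u = ψ_u, we have 𝔼z_uz_uᵀ = 𝔼y_uy_uᵀ. Take further independent uniform signs s_u, and form the concatenated vectors ξ_u = (y_u, s_uz_u). The signs make the off-diagonal blocks of 𝔼ξ_uξ_uᵀ vanish. Hence

$$\sum_u\mathbb E\,\xi_u\xi_u^{\mathsf T}\preceq(1+\eta)^2\sigma^2I,\qquad \mathbb E\|\xi_u\|^2\le2\eta^3\le\eta^2 .$$

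By the Marcus–Spielman–Srivastava theorem, we can fix an outcome in which the matrices Y and Z with rows y_u and z_u satisfy

$$\|Y\|,\ \|Z\|\le(1+\eta)\sigma+\eta\le(1+2\eta)\sigma .$$

*Rerouting.* Let S_j be the set of rows that chose j. Give u the weight ‖y_u‖² ≤ η². Then w(S_j) is the squared norm of column j of Y, so w(S_j) ≤ ‖Y‖².

Apply Lemma 4. No hub lies in U, so no vertex of U gains a visit. Let Ψ′, Y′, Z′ be the restrictions of Ψ, Y, Z to the rows that are still visited. The columns of Y′ have disjoint supports, so ‖Y′‖² ≤ ρ‖Y‖² + 4η². Since Ψ′ = (Y′+Z′)/2 and σ > 1,

$$\|\Psi'\|\le\tfrac12\left(\sqrt\rho\,\|Y\|+2\eta+\|Z\|\right)\le\theta\sigma .$$

This completes the round.

*Counting.* Let t be the number of rounds, and let G′ be induced by the vertices visited at the end. The norm condition holds by the stopping rule.

If t = 0, then κ(G′) = κ(G). Otherwise θ^{2(t−1)}L > 1. Hence t = O(1 + ln L), and

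$$\rho^t\ge\rho\,\theta^{2\beta(t-1)}\ge\rho L^{-\beta}.$$

The final family has at least ρ^tκ(G) walks and visits each vertex at most 1 + rmt times. Every A–B separator of G′ meets all these walks. Therefore

$$\kappa(G')\ge\frac{\rho L^{-\beta}\kappa(G)}{1+rmt}\ge\frac{\kappa(G)}{CmL^\gamma}$$

for a constant C depending only on γ. ∎

## 5. Reducing the degeneracy

In this section and the next, Δ is sufficiently large, G has maximum degree at most Δ, and

$$\Lambda=\ln\Delta,\qquad K=\lceil\exp(\Lambda^{1/3})\rceil .$$

Thus Λ = K^{o(1)} and K = Δ^{o(1)}. Asymptotic notation refers to Δ → ∞ and is uniform in G, A and B.

A *digraph in G* is an orientation of some of the edges of G. It has *type (d,ℓ)* if all out-degrees are at most d and all in-degrees are at most ℓ. Given such a digraph D, let deg_X(z) be the number of arcs from the set X to the vertex z. Define

$$q(D)=\max_{\emptyset\ne X\subseteq V(G)}\frac1{|X|}\sum_z\deg_X(z)^2 .$$

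If D has an arc, then q(D) ≥ 1. If D has type (d,ℓ), then q(D) ≤ dℓ. By the triangle inequality, √q is subadditive under unions of arc sets.

**Lemma 6.** The arcs of D can be partitioned into digraphs D_s, for integers 0 ≤ s ≤ log₂Δ, such that D_s has type (q(D)/2^s, 2^s).

*Proof.* We have Σ_z deg_X(z)² = Σ_{u∈X} Σ_{z: u→z} deg_X(z). So every nonempty X contains a vertex u with Σ_{z: u→z} deg_X(z) ≤ q(D).

Start with X = V(G). Repeatedly choose such a vertex u, label each arc u→z by the current value of deg_X(z), and remove u from X. The labels leaving a vertex sum to at most q(D). The labels entering a vertex are distinct integers in [1,Δ]. Let D_s consist of the arcs with labels in [2^s, 2^{s+1}). ∎

The next lemma provides a sparse set of hubs that controls q(D). Its use of the Local Lemma over all connected sets follows Bilu and Linial [4].

**Lemma 7.** Let D be a digraph in G of type (d,ℓ), and let 0 < p ≤ 1. For each vertex v, let at most Δ subsets of N_G(v) be designated as *test sets*. Then there is R ⊆ V(G) such that:

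(a) |R ∩ S| ≤ 2p|S| + 11Λ for every test set S;

(b) for every X ⊆ V(G),

$$\sum_z\deg_X(z)^2\le d|X|+\frac{1280\Lambda}{p}\Big(\ell|X|+\sum_{z\in R}\deg_X(z)^2\Big).$$

*Proof.* Put each vertex in R independently with probability p. For a binomial variable M with mean μ, Markov's inequality applied to e^M and e^{−M} gives

$$\Pr(M\ge2\mu+x)\le e^{-x},\qquad\Pr(M\le\mu/2-x)\le e^{-x}. \tag{2}$$

Let H be the graph on V(G) in which distinct vertices are adjacent if they have a common neighbour in G. Its maximum degree is less than Δ². For T ⊆ V(G), let W(T) = {z : deg_T(z) ≥ 2}. For each nonempty set T that is connected in H, define a bad event E_T.

- If T = {v}, then E_T says that (a) fails for a test set of v.
- If |T| ≥ 2, then E_T says that |R ∩ W(T)| < p|W(T)|/2 − 10Λ|T|.

By (2), Pr(E_T) ≤ Δ^{−10|T|}. The event E_T is determined by the choices at the G-neighbours of vertices of T. It can therefore share a random choice with E_{T′} only if T′ meets the closed H-neighbourhood of T. That neighbourhood has at most Δ²|T| vertices.

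At most Δ^{4(s−1)} connected sets of size s in H contain a given vertex, since each is traced by a walk of length 2(s−1) from that vertex. Set x_T = Δ^{−9|T|}. The sum of x_{T′} over the events sharing a choice with E_T is at most

$$\Delta^2|T|\sum_{s\ge1}\Delta^{4(s-1)-9s}\le|T|/2 .$$

The corresponding product of the factors 1 − x_{T′} is thus at least e^{−|T|} ≥ Δ^{−|T|}. By the Local Lemma, we can fix R avoiding all bad events.

Now (a) holds. Moreover, every T ⊆ V(G) satisfies

$$p|W(T)|\le2|R\cap W(T)|+20\Lambda|T|. \tag{3}$$

Indeed, (3) holds for connected sets, including singletons, for which W(T) is empty. In general, the in-neighbours of a vertex form a clique in H. So W(T) is the disjoint union of the sets W(T′) over the components T′ of H[T], and we can sum over these components.

To prove (b), fix X and an integer t ≥ 2. Let n_t be the number of vertices z with deg_X(z) ≥ t. Form T by keeping each vertex of X independently with probability 1/t.

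Every z lies in W(T) with probability at most deg_X(z)²/(2t²). If deg_X(z) ≥ t, this probability is at least

$$1-(1-1/t)^t-(1-1/t)^{t-1}\ge1-\tfrac1e-\tfrac12\ge\tfrac18 .$$

Taking expectations in (3) gives

$$t^2n_t\le\frac8p\Big(\sum_{z\in R}\deg_X(z)^2+20\Lambda t|X|\Big).$$

Let t range over the powers of two in [2, min(ℓ,Δ)]. There are at most 2Λ of them, and their sum is at most 2ℓ. Vertices with deg_X(z) ≥ 2 contribute at most 4Σ_t t²n_t to the left side of (b). The other vertices contribute at most d|X|. This proves (b). ∎

**Proposition 8.** Fix γ > 2. Then G has an induced subgraph G′ with κ(G′) ≥ κ(G)/Δ^{2γ+o(1)} that has an orientation with all out-degrees at most K⁴.

*Proof.* Orient G arbitrarily and call all arcs *active*. In each round we set some active arcs aside and pass to an induced subgraph. We stop when no active arc remains.

Let G₀ be the current graph, let D be its digraph of active arcs, and put Q = q(D). Lemma 6 splits D into O(Λ) digraphs D_s of type (d_s, ℓ_s), where d_sℓ_s = Q. Set aside every D_s with min(d_s, ℓ_s) ≤ K³. Let I be the set of remaining indices. If I is empty, we stop.

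For each s ∈ I, apply Lemma 7 to D_s in G₀ with

$$p_s=K/d_s\le K^{-2},$$

and call the resulting set R_s. As test sets, use the in-neighbourhoods and out-neighbourhoods in all the digraphs D_t with t ∈ I. Put R = ⋃_{s∈I} R_s and U = V(G₀)∖R.

Define a matrix Φ with rows indexed by U. For each s ∈ I and z ∈ R_s it has a column (s,z), whose hub is z. The entry in row u is ℓ_s^{−1/2} if u→z is an arc of D_s, and 0 otherwise.

By Lemma 7(a), each row has at most |I|(2K + 11Λ) = O(ΛK) nonzero entries. Each entry is at most K^{−3/2}, so the row sums are o(1). Each column has norm at most 1, so ‖Φ‖² = O(ΛK) by (1). Each hub serves O(Λ) columns. Proposition 5 therefore gives an induced subgraph G₁ of G₀ with

$$\kappa(G_1)\ge\kappa(G_0)/K^{\gamma+o(1)}$$

whose rows in Φ form a matrix of norm at most 1.

Fix s ∈ I. Split the arcs of D_s that survive in G₁ into D′_s, those with tail outside R, and D″_s, those with tail in R.

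For X ⊆ V(G₁)∖R we have ‖Φᵀ**1**_X‖² ≤ |X|. With degrees taken in D_s, this implies

$$\sum_{z\in R_s}\deg_X(z)^2\le\ell_s|X| .$$

Lemma 7(b) now gives

$$q(D'_s)\le d_s+O(\Lambda\ell_s/p_s)=O(\Lambda Q/K),$$

where we used d_s = Q/ℓ_s ≤ Q/K³.

By Lemma 7(a), every in-degree of D″_s is at most |I|(2ℓ_s/K² + 11Λ). Since ℓ_s > K³, this is at most ℓ_s/K. Hence q(D″_s) ≤ Q/K.

By subadditivity of √q, the active digraph in G₁ has q-value O(Λ³Q/K). So each round divides q by at least K^{1−o(1)}. Initially q ≤ Δ², so after at most (2+o(1))Λ/ln K rounds no active arc remains. In total, κ decreases by a factor of at most Δ^{2γ+o(1)}.

Every edge of the final graph lies in one of the O(Λ²) digraphs that were set aside. Each of these, reversed if necessary, has out-degrees at most K³. Together they give an orientation with out-degrees O(Λ²K³) ≤ K⁴. ∎

## 6. Reducing the maximum degree

**Proposition 9.** Fix γ > 2 and 0 < c < ¼. Suppose G has an orientation with all out-degrees at most d = K⁴. Then G has an induced subgraph G′ of maximum degree at most 3d⁴ with κ(G′) ≥ κ(G)/Δ^{γ/c+o(1)}.

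*Proof.* Every subgraph of G has average degree at most 2d, so G has a proper colouring with 2d + 1 colours.

There are sets of colours P₁, …, P_T, with T = O(ln d), such that every ordered pair (a,b) of distinct colours has a ∈ P_t and b ∉ P_t for at least cT indices t. To see this, choose the sets independently and uniformly at random. By Hoeffding's inequality, a given pair fails with probability at most exp(−2(¼−c)²T), and a union bound applies.

Put L = Δ^{1/(cT)}. We perform T rounds and maintain numbers ℓ_{ab} ≥ d³ with the following property: in the current graph, every vertex of colour b has at most ℓ_{ab} in-neighbours of colour a. Initially ℓ_{ab} = Δ.

In round t, let U be the set of current vertices with colour in P_t. For a ∈ P_t and b ∉ P_t, put

$$\ell'_{ab}=\max(\ell_{ab}/L,\ d^3).$$

For every current vertex z of colour b ∉ P_t and every a ∈ P_t, create a column with hub z. Its entries are (ℓ′_{ab})^{−1/2} at the in-neighbours of z of colour a, and 0 elsewhere.

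Each row of the resulting matrix Φ has at most d nonzero entries, and its sum is at most d^{−1/2} = o(1). Each column has squared norm at most L, so ‖Φ‖² ≤ dL by (1). Apply Proposition 5 with m = 2d + 1. In the new graph every restricted column has norm at most 1, so we may replace ℓ_{ab} by ℓ′_{ab}.

Each ordered pair is updated at least cT times, so at the end every ℓ_{ab} equals d³. The maximum degree is then at most d + 2d·d³ ≤ 3d⁴. In total, κ decreases by a factor of at most

$$\big(C(2d+1)(dL)^\gamma\big)^T=\exp\big(O(\ln^2d)\big)\,\Delta^{\gamma/c}.$$

Since ln²d = O(Λ^{2/3}), this is Δ^{γ/c+o(1)}. ∎

**Proof of Theorem 1.** Choose γ > 2 and 0 < c < ¼ so that τ = 2γ + γ/c < 12 + ε. Let Δ be large and let G have maximum degree at most Δ.

Propositions 8 and 9 give an induced subgraph G′ of maximum degree at most Δ′ = 3K¹⁶ with κ(G) ≤ Δ^{τ+o(1)}κ(G′). Since ι(G′) ≤ ι(G), we obtain

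$$f(\Delta)\le\Delta^{\tau+o(1)}f(\Delta').$$

As Δ′ = Δ^{o(1)}, there is Δ₀ such that all Δ > Δ₀ satisfy Δ′ < Δ and

$$f(\Delta)\le(\Delta/\Delta')^{12+\varepsilon}f(\Delta').$$

The function f is nondecreasing, and f(Δ₀) is finite by [8, 11]. By induction, f(Δ) ≤ f(Δ₀)Δ^{12+ε} for all Δ ≥ 1. ∎

## 7. Excluding a subdivision

We follow the reduction in [8, 11], and include it to track the constants. It uses two results.

- **Erde and Weißauer [7], refining Grohe and Marx [10].** A graph with no subdivision of K_r has a tree-decomposition with adhesion sets of size less than r², in which every torso either has fewer than r² vertices of degree at least 2r⁴ or has no K_{2r²} minor. Here an *adhesion set* is the intersection of two adjacent bags. A *torso* is the graph induced by a bag, with each of its adhesion sets made into a clique.
- **Duchet and Meyniel [6].** An n-vertex graph with no K_h minor has an independent set of size at least n/(2h).

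**Proof of Theorem 2.** Put b = f(2r⁴) + 4r². If ι(G) = 0, then κ(G) = 0. We prove by induction on |V(G)| that, whenever ι(G) ≥ 1,

$$\kappa(G)\le(b+r^2)\,\iota(G)-r^2. \tag{4}$$

Together with Theorem 1, this proves Theorem 2.

Take the tree-decomposition above. A tree edge with adhesion set S splits G − S into two anticomplete sides G₁ and G₂. Suppose that for some tree edge both sides contain an A–B path. Then κ(G) ≤ r² + κ(G₁) + κ(G₂) and ι(G) ≥ ι(G₁) + ι(G₂), so (4) follows by induction.

Otherwise, direct each tree edge away from a side containing no A–B path. The bag X at a sink meets every A–B path.

Form G\* from G[X] by making N(Y) a clique for every component Y of G − X. This is a subgraph of the torso at X. Let A\* consist of A ∩ X together with the sets N(Y) for the components Y that meet A. Define B\* likewise, and use A\* and B\* as the terminal sets of G\*.

Restricting A–B paths to X shows that κ(G\*) ≥ κ(G). Conversely, take pairwise anticomplete A\*–B\* paths in G\*. Add to each path all components of G − X that have a neighbour on it. Since each N(Y) is a clique of G\*, no component has neighbours on two of the paths. The resulting sets are connected in G, meet both A and B, and are pairwise anticomplete. Hence ι(G\*) ≤ ι(G).

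If the torso is of the first kind, deleting its vertices of degree at least 2r⁴ gives κ(G\*) ≤ r² + f(2r⁴)ι(G\*).

If it is of the second kind, contract each of κ(G\*) disjoint A\*–B\* paths to a vertex and delete all other vertices. The Duchet–Meyniel theorem then gives κ(G\*) ≤ 4r²ι(G\*).

In both cases κ(G) ≤ bι(G), which implies (4). ∎
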